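\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\title{{\bf THE OPTIMAL ORDER OF EFFECTIVE JET SEPARATION AT GENERAL POINTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an ample line bundle on a smooth projective $n$-fold such that $L^{d}\cdot Z\geq\alpha^{d}$ for every subvariety $Z$ of dimension $d\geq 1$. Ein, K\"uchle and Lazarsfeld proved that the Seshadri constant of $L$ at a very general point is at least $\alpha/n$. We prove that the factor $1/n$ is optimal up to an absolute constant, even when $L$ is the canonical bundle. MSC 14C20, 14E05, 14H40
\end{abstract}

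\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective $n$-fold and let $L$ be an ample ${\bf Q}$-line bundle on $X$. We set
\[
\alpha (L):=\inf_{Z}\,(L^{\dim Z}\cdot Z)^{1/\dim Z},
\]
where $Z$ runs over the irreducible subvarieties of positive dimension, including $X$.

Effective theorems on adjoint and pluricanonical systems are usually alternatives: either the system has the desired property, or $X$ contains a subvariety of small degree. Tsuji's theorem \cite{tu} is of this kind. It asserts that for $X$ of general type, $|mK_{X}|$ is birational for $m$ of order $n^{2}$, unless $X$ is covered by subvarieties of small pluricanonical degree. Tsuji also raised the question of whether such estimates have the right order of size. For birationality they can be improved: when $K_{X}$ is Cartier, nef and big, Han \cite{han} has obtained a bound linear in $n$. A proof of Fujita's freeness conjecture has been announced in \cite{oa}.

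Here we consider the same question for the separation of jets, which is governed by the Seshadri constant $\varepsilon (L,x)$.
\vspace{3mm}\\
{\bf Problem} Let $c_{n}$ be the largest number such that
\[
\varepsilon (L,x)\geq c_{n}\,\alpha (L)
\]
holds for every $(X,L)$ of dimension $n$ and very general $x\in X$. Determine the order of size of $c_{n}$.
\vspace{3mm}\\
The projective space shows that $c_{n}\leq 1$. A line bundle has $\alpha (L)\geq 1$. Hence a lower bound for $c_{n}$ independent of $n$ would give, up to a constant, the inequality $\varepsilon (L,x)\geq 1$ at very general points, which was proved for surfaces in \cite{e-l} and conjectured in all dimensions in \cite{ekl}. The basic result is the following.

\begin{theorem}{\rm (\cite[Theorem 3.1]{ekl})}
Suppose that $(L^{d}\cdot Z)^{1/d}\geq da$ for every subvariety $Z$ of dimension $d\geq 1$. Then $\varepsilon (L,x)\geq a$ for very general $x\in X$. In particular $c_{n}\geq 1/n$.
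\end{theorem}

For line bundles the bound $1/n$ was refined by Nakamaye \cite{nak2} and Balla\"y \cite{bal}, without a change in its order. Our first theorem answers the problem: in Theorem 1.1 this order is the true one.

\begin{theorem}
For every $n\geq 2$,
\[
\frac{1}{n}\leq c_{n}<\frac{2}{\sqrt[n]{n!}}<\frac{2e}{n}.
\]
Moreover
\[
\limsup_{n\rightarrow\infty}\,nc_{n}\leq e^{2}\log 2=5.12\ldots .
\]
The upper bounds are realized at every point of abelian varieties of Picard number one.
\end{theorem}

The same loss occurs for pluricanonical systems.

\begin{theorem}
For every $n\geq 2$ there exists a smooth projective $n$-fold $X$ with ample canonical bundle such that both of the following hold.
\begin{enumerate}
\item Every subvariety $Z$ of dimension $d\geq 1$ satisfies
\[
K_{X}^{d}\cdot Z\geq\frac{n!}{(n-d)!}>\Bigl(\frac{n}{e}\Bigr)^{d}.
\]
\item $\varepsilon (K_{X},x)<4$ for every $x\in X$. In particular, for every $m\geq 1$, $|mK_{X}|$ generates $4m$-jets at no point of $X$.
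\end{enumerate}
\end{theorem}

On ${\bf P}^{n}$ the condition $\alpha (L)>n+s$ is exactly what is needed for $K_{X}+L$ to generate $s$-jets. In general this condition does not suffice, even at one point.

\begin{corollary}
For every $n\geq 2$ and $s\geq 2$ there exist a smooth projective $n$-fold $X$ and an ample line bundle $L$ such that $\alpha (L)>\lfloor s/2\rfloor\, n/e$ and $K_{X}+L$ generates $s$-jets at no point. In particular, for $n\geq 58$ the condition $\alpha (L)>n+6$ does not imply that $K_{X}+L$ generates $6$-jets anywhere.
\end{corollary}

These results fall short of the question of Ein and Lazarsfeld itself. We do not construct a line bundle with Seshadri constant less than one, since our examples become ${\bf Q}$-line bundles when normalized to $\alpha (L)=1$. Nor do we improve any bound for birationality. What we show is that a lower bound of larger order than $1/n$ for line bundles cannot be deduced from the inequalities $L^{d}\cdot Z\geq 1$, which is the only way integrality enters through Theorem 1.1.

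The proofs are short and their ingredients are classical. Products of curves have Seshadri constants far below $\sqrt[n]{L^{n}}$, but they contain curves of equally small degree, and so give no information on $c_{n}$. We use hyperelliptic Jacobians and their quotients instead. That hyperelliptic Jacobians have Seshadri constant less than $2$ is due to Lazarsfeld \cite{laz}. The use of Weierstrass points to see this goes back to Steffens \cite{st} in genus two; see also \cite{de}. We combine this with a lower bound for the degrees of all subvarieties, obtained from A'Campo's computation of the hyperelliptic monodromy \cite{ac}. We have not found the resulting optimality statement in the literature. The constant $e^{2}\log 2$, which is smaller than $2e$, comes from identifying only part of the Weierstrass points.

\section{Preliminaries}

\subsection{Seshadri constants}

\begin{definition}
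Let $L$ be an ample ${\bf Q}$-line bundle on a smooth projective variety $X$ of dimension at least two. Let $\mu :\tilde{X}\rightarrow X$ be the blowing up at $x$, with exceptional divisor $E$. We set
\[
\varepsilon (L,x):=\max\{t\geq 0\mid \mu^{*}L-tE\mbox{ is nef}\}.
\]
\end{definition}

Equivalently, $\varepsilon (L,x)$ is the infimum of $(L\cdot C)/\mathrm{mult}_{x}C$ over the irreducible curves $C$ through $x$ \cite[Proposition 5.1.5]{pag}. Both $\varepsilon (L,x)$ and $\alpha (L)$ are homogeneous of degree one in $L$. Hence $c_{n}$ does not change if only line bundles are allowed in its definition.

\begin{lemma}
Let $\Gamma$ be a smooth projective curve, possibly disconnected, and let $f:\Gamma\rightarrow X$ be a finite morphism. If $f^{-1}(x)$ contains $r\geq 1$ distinct points, then
\[
\varepsilon (L,x)\leq\frac{\deg f^{*}L}{r}.
\]
\end{lemma}
{\bf Proof}. The morphism $f$ lifts to $\tilde{f}:\Gamma\rightarrow\tilde{X}$, and $\tilde{f}^{*}E$ is an effective divisor with support $f^{-1}(x)$. Therefore
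\[
0\leq\deg\tilde{f}^{*}(\mu^{*}L-\varepsilon (L,x)E)\leq\deg f^{*}L-r\,\varepsilon (L,x).
\]
{\bf Q.E.D.}

\begin{lemma}
If an ample line bundle $M$ generates $s$-jets at $x$, then $\varepsilon (M,x)\geq s$.
\end{lemma}
{\bf Proof}. Let $C$ be an irreducible curve through $x$. Choose a form of degree $s$ on $T_{x}X$ which vanishes on no line of the tangent cone of $C$. It is the leading form at $x$ of a global section of $M$. This section does not vanish identically on $C$, so $M\cdot C\geq s\cdot\mathrm{mult}_{x}C$. {\bf Q.E.D.}

\subsection{Hodge classes on hyperelliptic Jacobians}

Fix $n\geq 2$. Let $B$ be the space of monic polynomials $P$ of degree $2n+2$ with distinct roots, and let $\Gamma_{P}$ be the smooth projective curve of genus $n$ defined by $y^{2}=P(x)$.

\begin{theorem}{\rm (A'Campo \cite{ac})}
The image of the monodromy representation of $\pi_{1}(B)$ on $H_{1}(\Gamma_{P},{\bf Z})$ has finite index in $\mathrm{Sp}(2n,{\bf Z})$.
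\end{theorem}

Write the Jacobian of $\Gamma =\Gamma_{P}$ as $J=V/\Lambda$, where $\Lambda =H_{1}(\Gamma ,{\bf Z})$. Let $\Theta$ be a theta divisor and let $\theta$ be its first Chern class, regarded as a unimodular alternating form on $\Lambda$. Choose a symplectic basis $e_{1},f_{1},\ldots ,e_{n},f_{n}$ with $\theta (e_{i},f_{i})=1$, and set
\[
\omega_{d}:=\sum_{i_{1}<\cdots <i_{d}}e_{i_{1}}\wedge f_{i_{1}}\wedge\cdots\wedge e_{i_{d}}\wedge f_{i_{d}}\ \in\ {\textstyle\bigwedge^{2d}}\Lambda =H_{2d}(J,{\bf Z}).
\]
The vector $\omega_{d}$ is indivisible in $\bigwedge^{2d}\Lambda$, since its nonzero coordinates are equal to $1$. We have
\begin{equation}\label{pairing}
\langle\theta^{d},\omega_{d}\rangle =d!\binom{n}{d}=\frac{n!}{(n-d)!}.
\end{equation}
The following consequence of Theorem 2.1 is well known.

\begin{lemma}
For very general $P\in B$ and every $d$, each Hodge class in $H_{2d}(J,{\bf Q})$ is a rational multiple of $\omega_{d}$.
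\end{lemma}
{\bf Proof}. On the universal cover of $B$, the locus where a given rational class is a Hodge class is a closed analytic subset. Choose $P$ outside the images of the countably many such subsets which are proper. Then every Hodge class at $P$ remains a Hodge class under parallel transport. Hence the integral Hodge classes form a lattice stable under the monodromy.

The polarization restricts to a definite invariant form on this lattice, so the monodromy acts on it through a finite group. By Theorem 2.1 each Hodge class is therefore fixed by a subgroup of finite index in $\mathrm{Sp}(2n,{\bf Z})$. Such a subgroup is Zariski dense in $\mathrm{Sp}(2n,{\bf C})$, and the invariants of $\mathrm{Sp}(2n,{\bf C})$ in $\bigwedge^{2d}{\bf C}^{2n}$ are spanned by $\omega_{d}$. {\bf Q.E.D.}

\section{Quotients of a hyperelliptic Jacobian}

From now on $\Gamma$ is very general in the sense of Lemma 2.3.

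\subsection{Construction of the quotients}

Let $w_{0},\ldots ,w_{2n+1}$ be the Weierstrass points of $\Gamma$, and define
\[
u:\Gamma\longrightarrow J,\qquad u(p)=[p-w_{0}].
\]
Then $\deg u^{*}\Theta =n$ by Poincar\'e's formula, and $2u(w_{i})=0$ for every $i$.

For $1\leq k\leq n$, let $H_{k}\subset J[2]$ be the subgroup generated by the $2k$ points $u(w_{1}),\ldots ,u(w_{2k})$. Let
\[
q:J\longrightarrow A_{k}:=J/H_{k}=V/\Lambda_{k}
\]
be the quotient map. Then $\Lambda\subset\Lambda_{k}\subset\frac{1}{2}\Lambda$, and the index $[\Lambda_{k}:\Lambda ]$ divides $4^{k}$.

There is an isogeny $q':A_{k}\rightarrow J$ such that $q'\circ q$ is multiplication by $2$. We define an ample ${\bf Q}$-line bundle on $A_{k}$ by
\[
L_{k}:={\textstyle\frac{1}{4}}\,q'^{*}\Theta .
\]
Then $q^{*}L_{k}$ is numerically equivalent to $\Theta$. The isogeny $q$ identifies the rational Hodge structures of $J$ and $A_{k}$, and under this identification $c_{1}(L_{k})=\theta$. In particular $A_{k}$ has Picard number one, by Lemma 2.3.

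\begin{proposition}
For every $x\in A_{k}$ and every $y\in J$,
\[
\varepsilon (L_{k},x)\leq\frac{n}{2k+1},\qquad\varepsilon (\Theta ,y)\leq\frac{2n}{n+1}.
\]
\end{proposition}
{\bf Proof}. Along the morphism $p\mapsto x+q(u(p))$, the class $L_{k}$ has degree $n$. This morphism sends the $2k+1$ points $w_{0},\ldots ,w_{2k}$ to $x$. Along the morphism
\begin{equation}\label{curve}
f_{y}:\Gamma\longrightarrow J,\qquad f_{y}(p)=y+2u(p),
\end{equation}
the class $\Theta$ has degree $4n$, and all $2n+2$ Weierstrass points are sent to $y$. Both inequalities follow from Lemma 2.1. {\bf Q.E.D.}

\subsection{Degrees of subvarieties}

\begin{proposition}
Let $1\leq d\leq n$.
\begin{enumerate}
\item Every subvariety $Z\subset J$ of dimension $d$ satisfies
\[
\Theta^{d}\cdot Z\geq\frac{n!}{(n-d)!}\geq (n!)^{d/n}>\Bigl(\frac{n}{e}\Bigr)^{d}.
\]
\item Every subvariety $Z\subset A_{k}$ of dimension $d$ satisfies
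\[
L_{k}^{d}\cdot Z\geq b_{d}:=\frac{n!}{(n-d)!\;4^{\min (d,k)}}.
\]
\end{enumerate}
\end{proposition}
{\bf Proof}. In both cases Lemma 2.3 gives $[Z]=c\,\omega_{d}$ with $c\in{\bf Q}$. By (\ref{pairing}) the degree of $Z$ is $c\cdot n!/(n-d)!$, and in particular $c>0$.

If $Z\subset J$, then $c\,\omega_{d}\in\bigwedge^{2d}\Lambda$. Since $\omega_{d}$ is indivisible, $c$ is an integer, so $c\geq 1$. The geometric mean of the $d$ largest factors of $n!$ is at least the geometric mean of all of them, and $n!>(n/e)^{n}$. This proves the first assertion.

If $Z\subset A_{k}$, then $c\,\omega_{d}\in\bigwedge^{2d}\Lambda_{k}$. Choose a basis $v_{1},\ldots ,v_{2n}$ of $\Lambda_{k}$ and positive integers $r_{i}$ such that the vectors $r_{i}v_{i}$ form a basis of $\Lambda$. Each $r_{i}$ is $1$ or $2$, and at most $2k$ of them are equal to $2$. Hence the product of any $2d$ of them divides $4^{\min (d,k)}$, and so
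\[
4^{\min (d,k)}\,{\textstyle\bigwedge^{2d}}\Lambda_{k}\subset{\textstyle\bigwedge^{2d}}\Lambda .
\]
Thus $4^{\min (d,k)}c$ is a positive integer, which proves the second assertion. {\bf Q.E.D.}

\begin{lemma}
Set $\lambda :=(n!/4^{k})^{1/n}$. If $b_{k}\geq\lambda^{k}$, then $\alpha (L_{k})\geq\lambda$.
\end{lemma}
{\bf Proof}. Put $b_{0}=1$ and $g(d)=\log b_{d}-d\log\lambda$. The ratio $b_{d}/b_{d-1}$ equals $(n-d+1)/4$ for $d\leq k$, and $n-d+1$ for $d>k$. Hence the sequence $g$ is concave on $\{0,\ldots ,k\}$ and on $\{k,\ldots ,n\}$. Since $g(0)=g(n)=0$ and $g(k)\geq 0$, we have $g(d)\geq 0$ for every $d$. The lemma now follows from Proposition 3.2. {\bf Q.E.D.}

\section{Proof of Theorem 1.2}

The lower bound is Theorem 1.1. Suppose that $k$ satisfies the hypothesis of Lemma 3.1. Then Proposition 3.1 gives, for every $x\in A_{k}$,
\begin{equation}\label{main}
\frac{\varepsilon (L_{k},x)}{\alpha (L_{k})}\leq\frac{n}{2k+1}\cdot\frac{4^{k/n}}{\sqrt[n]{n!}}.
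\end{equation}
So the right hand side is an upper bound for $c_{n}$.

For $k=n$ the hypothesis holds with equality. We obtain
\[
c_{n}\leq\frac{4n}{(2n+1)\sqrt[n]{n!}}<\frac{2}{\sqrt[n]{n!}}<\frac{2e}{n}.
\]

For the asymptotic bound we set
\[
\kappa :=\frac{1}{\log 4}=0.721\ldots ,\qquad k:=\lfloor\kappa n\rfloor .
\]
Since $4^{\kappa}=e$, Stirling's formula gives, as $n\rightarrow\infty$,
\begin{align*}
\log\lambda &=\log n-2+o(1),\\
\frac{1}{k}\log b_{k}&=\log n-1+\frac{1-\kappa}{\kappa}\log\frac{1}{1-\kappa}-\frac{1}{\kappa}+o(1).
\end{align*}
Subtracting, we have
\[
\frac{1}{k}\log b_{k}-\log\lambda =\frac{1-\kappa}{\kappa}\Bigl(\log\frac{1}{1-\kappa}-1\Bigr)+o(1).
\]
The main term is positive, because $1-\kappa <1/e$. Hence the hypothesis of Lemma 3.1 holds for all sufficiently large $n$, and (\ref{main}) yields
\[
c_{n}\leq (1+o(1))\cdot\frac{1}{2\kappa}\cdot\frac{e}{n/e}=(1+o(1))\,\frac{e^{2}\log 2}{n}.
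\]
This completes the proof of Theorem 1.2.

\section{Proof of Theorem 1.3 and Corollary 1.1}

The system $|2\Theta |$ is base point free, so it has a smooth member $D$. Let $\pi :X\rightarrow J$ be the double cover defined by ${\cal O}_{J}(\Theta )$ and branched along $D$. Then $X$ is a smooth connected projective $n$-fold, and $K_{X}=\pi^{*}\Theta$ is ample.

Let $Z\subset X$ be a subvariety of dimension $d\geq 1$. Since $\pi$ is finite, the projection formula and Proposition 3.2 give
\[
K_{X}^{d}\cdot Z\geq\Theta^{d}\cdot\pi (Z)\geq\frac{n!}{(n-d)!}>\Bigl(\frac{n}{e}\Bigr)^{d}.
\]
This is the first assertion of Theorem 1.3.

Now fix $x\in X$ and set $y=\pi (x)$. Form the fiber product $\Gamma\times_{J}X$ by means of the morphism $f_{y}$ in (\ref{curve}). It is finite and flat of degree two over $\Gamma$. Let $\Gamma'$ be the normalization of its reduction, and let $f':\Gamma'\rightarrow X$ be the induced finite morphism. The total degree of $\Gamma'$ over $\Gamma$ is at most two, so
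\[
\deg f'^{*}K_{X}\leq 2\deg f_{y}^{*}\Theta =8n.
\]
The $2n+2$ distinct points $(w_{i},x)$ lie on the fiber product. Each of them has a preimage in $\Gamma'$, and this preimage is mapped to $x$. By Lemma 2.1,
\[
\varepsilon (K_{X},x)\leq\frac{8n}{2n+2}<4.
\]
Hence $\varepsilon (mK_{X},x)<4m$, and by Lemma 2.2 the system $|mK_{X}|$ does not generate $4m$-jets at $x$. This completes the proof of Theorem 1.3.

\vspace{3mm}
For Corollary 1.1 we take $X=J$ and $L=\lfloor s/2\rfloor\,\Theta$. Proposition 3.2 gives $\alpha (L)>\lfloor s/2\rfloor\, n/e$. Since $K_{J}$ is trivial, Proposition 3.1 gives
\[
\varepsilon (K_{J}+L,y)<2\lfloor s/2\rfloor\leq s
\]
for every $y\in J$. By Lemma 2.2, $K_{J}+L$ generates $s$-jets at no point. The last assertion follows because $3n/e\geq n+6$ for $n\geq 58$. {\bf Q.E.D.}

\begin{remark}
{\rm An ample line bundle on an abelian variety always has Seshadri constant at least one \cite{nak1}. So for large $n$, no rescaling of the examples in Theorem 1.2 can be both integral and of Seshadri constant $O(1/n)$. The optimal order of the lower bound for line bundles is not determined by our argument.}
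\end{remark}

\begin{thebibliography}{99}
\bibitem{ac} N. A'Campo, Tresses, monodromie et le groupe symplectique, Comment. Math. Helv. 54 (1979), 318--327.
\bibitem{bal} F. Balla\"y, Lower bounds for Seshadri constants via successive minima of line bundles, J. Algebraic Geom. 32 (2023).
\bibitem{de} O. Debarre, Seshadri constants of abelian varieties, in: The Fano Conference, Univ. Torino (2004), 379--394.
\bibitem{ekl} L. Ein, O. K\"uchle and R. Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. 42 (1995), 193--219.
\bibitem{e-l} L. Ein and R. Lazarsfeld, Seshadri constants on smooth surfaces, Ast\'erisque 218 (1993), 177--186.
\bibitem{han} J. Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574 (2026).
\bibitem{laz} R. Lazarsfeld, Lengths of periods and Seshadri constants of abelian varieties, Math. Res. Lett. 3 (1996), 439--447.
\bibitem{pag} R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer (2004).
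\bibitem{nak1} M. Nakamaye, Seshadri constants on abelian varieties, Amer. J. Math. 118 (1996), 621--635.
\bibitem{nak2} M. Nakamaye, Seshadri constants at very general points, Trans. Amer. Math. Soc. 357 (2005), 3285--3297.
\bibitem{oa} OpenAI, Fujita's freeness conjecture, preprint (2026), github.com/openai/math.
\bibitem{st} A. Steffens, Remarks on Seshadri constants, Math. Z. 227 (1998), 505--510.
\bibitem{tu} H. Tsuji, Effective birationality of pluricanonical systems, arXiv:math/0006166 (2000).
\end{thebibliography}

\end{document}
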